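\documentclass[a4paper, 11pt, reqno]{amsart}

\usepackage{amssymb, a4, mathrsfs, cite}

\newcommand\GreenD{\mathscr{D}}
\newcommand\GreenJ{\mathscr{J}}
\newcommand\trop{\mathbb{T}}
\newcommand\olt{{\overline{\mathbb{T}}}}
\newcommand\ft{\mathbb{FT}}
\newcommand{\br}[2]{\langle {#1} \mid {#2} \rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Conjugacy of tropical matrices]{Conjugacy of tropical matrices and a tropical Jordan form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify square tropical matrices of all sizes up to \textit{conjugacy},
the equivalence relation generated by $XY \sim YX$, also known as strong
shift equivalence. The complete invariant is explicit, and we determine
exactly which values it takes, obtaining a tropical counterpart of the Jordan
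form. We also classify tropical matrices up to shift equivalence, and so
solve Williams' classification problem over the tropical semiring. As
special cases we obtain the classification of arbitrary Boolean matrices up
to strong shift equivalence, and a geometric description of conjugacy for
matrices with finite entries.
\end{abstract}

\maketitle

Two classification theorems underlie the theory of matrices over a field.
The first says that a linear map between two spaces is determined, up to
change of bases, by its rank. The second says that a linear map from a space
to itself is determined by its Jordan form. For a semigroup theorist, the
first describes Green's $\GreenD$ relation and the second describes conjugacy.

Hollings and Kambites \cite{HK} pointed to the lack of a comparable theory for
matrices over the tropical (max-plus) semiring, and proved the analogue of the
first theorem: the $\GreenD$-class of a tropical matrix is determined by the
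isomorphism type of its column space. Later work has described the
$\GreenJ$-order \cite{JK} and the maximal subgroups \cite{IJK}, and has shown
that these semigroups satisfy identities \cite{IM}. Our purpose is to prove the
analogue of the second theorem.

Very few tropical matrices are invertible, so similarity is much too fine a
relation for this purpose. The standard substitute in semigroup theory (see
\cite{Araujo}) is the equivalence relation generated by $XY \sim YX$. We allow
$X$ and $Y$ to be rectangular, and call the resulting relation
\textit{conjugacy}. Over an algebraically closed field, its classes are
described by the Jordan blocks with non-zero eigenvalue.

The same relation is central to symbolic dynamics, where it is called
\textit{strong shift equivalence}. Williams \cite{Williams} showed that over
the non-negative integers it classifies shifts of finite type. Williams'
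problem is to describe it, and in particular to compare it with the more
tractable relation of \textit{shift equivalence}; Kim and Roush \cite{KR99}
showed that the two differ. The closest earlier results to ours concern the
Boolean semiring, which is a subsemiring of the tropical one. Kim and Roush
\cite{KR86, KR92} studied strong shift equivalence there, and proved that
\textit{primitive} Boolean matrices are classified by the traces of their
powers. More recently Akin, Mrozek, Przybylski and Wiseman \cite{AMPW}
classified arbitrary Boolean matrices up to shift equivalence. We know of no
previous classification up to strong shift equivalence which covers all
Boolean matrices, and of none for either relation over the tropical semiring.

We attach to each square tropical matrix a \textit{Jordan datum}. It has one
block for each critical class of the matrix. A block carries an eigenvalue, a
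set of periods and a sequence of traces, and the blocks are tied together by
a table of \textit{linking numbers}. Our main result
(Theorem~\ref{thm_main}) is that two matrices are conjugate exactly if their
Jordan data are isomorphic. No irreducibility or genericity is assumed. We
determine which data occur (Theorem~\ref{thm_realise}), and which part of the
datum classifies matrices up to shift equivalence (Theorem~\ref{thm_se}). Both
relations are therefore decidable for matrices with rational entries. When
the entries are finite, the linking numbers record the action of the matrix
on its eventual column space (Theorem~\ref{thm_geometry}), which connects our
classification with that of \cite{HK}.

The main difficulty is to construct a conjugacy from an isomorphism of data.
We glue the weighted graphs of the two matrices together, and then show that
either half can be removed. The usual moves of symbolic dynamics cannot remove
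a vertex which carries a loop. Our key step (Lemma~\ref{lemma_loop}) shows
that, because addition is idempotent, a loop can be carried along a chain of
auxiliary vertices and absorbed by a distant loop of the same length. This
creates new loops, but an elimination scheme of the kind used by Lazard for
free Lie algebras (see \cite{Reutenauer}) makes the process terminate.

There are seven sections. Section~\ref{sec_prelims} fixes terminology and
proves two lemmas about walks. Section~\ref{sec_datum} defines the Jordan
datum and shows that it is invariant. Section~\ref{sec_moves} collects the
elementary moves, and Section~\ref{sec_loops} uses them to remove loops.
The classification theorems are proved in Section~\ref{sec_conjugacy}.
Section~\ref{sec_forms} constructs representatives for the classes and treats
matrices with finite entries. Section~\ref{sec_remarks} discusses what is
left open. The proofs of the classification theorems are self-contained.

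\section{Preliminaries}\label{sec_prelims}

We write $\trop$ for $\mathbb{R} \cup \{-\infty\}$ with addition
$\oplus = \max$ and multiplication $+$, and $\ft$ for its subsemiring
$\mathbb{R}$. In $\olt = \trop \cup \{\infty\}$ we set
$(-\infty) + \infty = -\infty$. Juxtaposition and powers of
\textit{matrices} are tropical, and $\alpha \otimes A$ is obtained by adding
$\alpha$ to every entry of $A$. All arithmetic of \textit{scalars} is written
in the ordinary way.

\textit{Conjugacy}, written $\sim$, is the least equivalence relation on
square matrices over $\trop$ such that $XY \sim YX$ whenever both products are
defined. It is harmless to admit the $0 \times 0$ matrix, which is conjugate to
every square zero matrix. Reordering the indices of a matrix preserves its
class. So does \textit{rescaling}, that is, replacing $A_{uv}$ by
$x_u + A_{uv} - x_v$ for real numbers $x_u$. Square matrices $A$ and $B$ are
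\textit{shift equivalent} if there are matrices $R$, $S$ and an integer
$l \geq 1$ with
$$AR = RB, \qquad SA = BS, \qquad RS = A^l, \qquad SR = B^l.$$

A \textit{network} is a finite directed multigraph in which every edge has a
non-negative integer \textit{length} and a real \textit{weight}, and no closed
walk has length $0$. Here the length $|p|$ and weight $w(p)$ of a walk $p$ are
the sums over its edges, and closed walks are understood to contain at least
one edge. We call $(|p|, w(p))$ the \textit{label} of $p$. A \textit{loop} is
a single edge from a vertex to itself. A network is \textit{positive} if all
its edges have positive length. We regard a square matrix $A$ as the network
with an edge $u \to v$ of length $1$ and weight $A_{uv}$ for each finite entry.

A walk $p$ is \textit{dominated} by a walk $q$ if they have the same initial
vertex, final vertex and length, and $w(p) \leq w(q)$. Two networks
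\textit{agree on} a common set of vertices $V$ if every walk in either which
begins and ends in $V$ is dominated by a walk in the other. For
$\mu \in \mathbb{R}$ we put $w_\mu(p) = w(p) - \mu |p|$.

A \textit{component} of a network is a strongly connected component which
contains a closed walk. Its \textit{rate} is the largest value of $w(c)/|c|$
over its closed walks $c$; the maximum exists because closed walks decompose
into cycles. (For a matrix, the rates are the eigenvalues of the irreducible
diagonal blocks.) The same decomposition gives a constant $C$ such that, for
every rate $\mu$,
\begin{equation}\label{eq_bound}
w_\mu(p) \leq C \quad \text{if $p$ meets no component of rate greater than $\mu$.}
\end{equation}

A closed walk is \textit{critical} if it attains the rate of its own component,
and its vertices are then also called critical. Lying on a common critical
closed walk is an equivalence relation on critical vertices. We call its
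classes \textit{critical classes} and denote them by $\Gamma_i$, for $i \in I$.
Every component contains at least one. For each $i \in I$ we choose a
\textit{base vertex} $b_i \in \Gamma_i$ and define
\begin{itemize}
\item $\lambda_i$, the rate of the component containing $\Gamma_i$;
\item the \textit{period set} $\Pi_i$, the set of lengths of critical closed
walks in $\Gamma_i$;
\item the \textit{cyclicity} $\sigma_i = \gcd \Pi_i$;
\item the \textit{trace} $\tau_i(k) \in \trop$, for $k \geq 1$, the greatest
weight of a closed walk of length $k$ in the component containing $\Gamma_i$.
\end{itemize}
We write $\sigma_{ij} = \gcd(\sigma_i, \sigma_j)$, and $\Sigma$ for the least
common multiple of all the $\sigma_i$.

\begin{lemma}\label{lemma_pad}
Every sufficiently large multiple of $\sigma_i$ is the length of a critical
closed walk at $b_i$. By attaching critical closed walks to the ends of a walk
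$p$ from $b_i$ to $b_j$, one can obtain every sufficiently large length
congruent to $|p|$ modulo $\sigma_{ij}$.
\end{lemma}
\begin{proof}
The lengths of critical closed walks at $b_i$ form an additive semigroup. If
$c$ is a critical closed walk in $\Gamma_i$ then some critical closed walk $q$
at $b_i$ meets $c$, so this semigroup contains $|q|$ and $|q| + |c|$. Its
greatest common divisor is therefore $\sigma_i$, and both claims follow.
\end{proof}

We refer to this operation as \textit{padding}. The next lemma is in the spirit
of known expansions of tropical matrix powers \cite{Nachtigall, SS}.

\begin{lemma}\label{lemma_long}
For each positive network there is an integer $l$ such that every walk of
length at least $l$ is dominated by a walk $q_1 c q_2$, where $c$ is a critical
closed walk at a base vertex and $|q_1| + |q_2| < l$.
\end{lemma}
\begin{proof}
Let $p$ be a walk from $x$ to $y$, long enough to meet a component, and let
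$\mu$ be the largest rate of a component which it meets. Consider the walks
from $x$ to $y$ which have length congruent to $|p|$ modulo $\Sigma$, meet no
component of rate above $\mu$, and visit a base vertex of rate $\mu$. One such
walk is obtained by inserting in $p$ the $\Sigma$th power of a suitable closed
walk. Deleting closed subwalks of length divisible by $\Sigma$, before or after
the chosen visit, does not decrease $w_\mu$. Hence $w_\mu$ attains a maximum on
these walks, say at $q$. We may choose $q$ to depend only on $x$, $y$, $\mu$
and the residue of $|p|$, so only finitely many walks $q$ arise.

If $p$ meets a critical vertex of rate $\mu$, then the inserted closed walk may
be taken critical, so $w_\mu(p) \leq w_\mu(q)$. Otherwise all cycles on the
vertices of $p$ have negative $w_\mu$, so the same inequality holds once $|p|$
exceeds a bound depending only on the network. If $|p|$ is large enough,
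Lemma~\ref{lemma_pad} lets us insert a critical closed walk of length
$|p| - |q|$ at the base vertex on $q$. The result dominates $p$.
\end{proof}

\section{The Jordan Datum}\label{sec_datum}

Fix a network with base vertices $b_i$. For $i, j \in I$ and
$r \in \mathbb{Z}$, consider all walks $p$ from $b_i$ to $b_j$ with
$|p| \equiv r \pmod{\sigma_{ij}}$, including the empty walk where it qualifies.
We define the \textit{linking number} $d_{ij}(r) \in \olt$ by
$$d_{ij}(r) = \begin{cases}
-\infty & \text{if there is no such walk,} \\
\infty & \text{if there is one and } \lambda_i \neq \lambda_j, \\
\sup_p w_{\lambda_i}(p) & \text{if there is one and } \lambda_i = \lambda_j.
\end{cases}$$
In the last case, by \eqref{eq_bound}, the supremum is $\infty$ exactly if one
of the walks meets a component of larger rate. If it is finite then it is
attained, since we may delete closed subwalks of length divisible by
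$\sigma_{ij}$.

The \textit{Jordan datum} of the network is $(I, \lambda, \Pi, \tau, d)$. An
\textit{isomorphism} to a second datum $(I', \lambda', \Pi', \tau', d')$ is a
bijection $i \mapsto i'$ which preserves $\lambda$, $\Pi$ and $\tau$, and for
which there exist $s_i \in \mathbb{Z}$ and $x_i \in \mathbb{R}$ with
\begin{equation}\label{eq_gauge}
d'_{i'j'}(r + s_i - s_j) = d_{ij}(r) + x_i - x_j \qquad \text{for all } i, j, r.
\end{equation}
The \textit{reduced datum} is $(I, \lambda, \sigma, d)$. Its isomorphisms are
the bijections which preserve $\lambda$ and $\sigma$ and satisfy
\eqref{eq_gauge}.

\begin{lemma}\label{lemma_base}
Up to isomorphism, the Jordan datum does not depend on the base vertices. For
a matrix, every transformation of the form \eqref{eq_gauge} can be achieved by
changing the base vertices and rescaling.
\end{lemma}
\begin{proof}
Let $b_i' \in \Gamma_i$. There is a critical closed walk $p_i q_i$ in which
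$p_i$ runs from $b_i'$ to $b_i$. Put $s_i = |p_i|$ and
$x_i = w_{\lambda_i}(p_i)$, so that $|q_i| \equiv -s_i \pmod{\sigma_i}$ and
$w_{\lambda_i}(q_i) = -x_i$. The maps $p \mapsto p_i p q_j$ and
$p' \mapsto q_i p' p_j$ give the two inequalities in \eqref{eq_gauge}.

In a matrix all edges have length $1$, so by moving $b_i$ along a critical
closed walk we can give $s_i$ any residue modulo $\sigma_i$. Rescaling then
changes the $x_i$ arbitrarily.
\end{proof}

\begin{lemma}\label{lemma_restrict}
Let $A$ be a matrix with vertex set $V$, and let $G$ be a network which agrees
with $A$ on $V$. If every closed walk in $G$ has a power dominated by a closed
walk meeting $V$, then $G$ and $A$ have isomorphic reduced data. If every
closed walk in $G$ meets $V$, then they have isomorphic Jordan data.
\end{lemma}
\begin{proof}
A closed walk which meets $V$ can be rotated to start in $V$. It is then
dominated by a closed walk of $A$ which visits all its vertices in $V$. A closed
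walk dominating a critical one is critical. So under the first hypothesis,
intersection with $V$ gives rate-preserving bijections from the components and
critical classes of $G$ to those of $A$. Choose the base vertices in $V$. Then
$d$ is determined by the greatest weights of walks of each length between base
vertices, and so is $\sigma$, by Lemma~\ref{lemma_pad}. These weights are the
same in $G$ and $A$. Under the second hypothesis every closed walk can be
rotated as above, so $\Pi$ and $\tau$ are also the same.
\end{proof}

\begin{theorem}[Invariance Theorem]\label{thm_invariance}
Conjugate matrices have isomorphic Jordan data. Shift equivalent matrices have
isomorphic reduced data.
\end{theorem}
\begin{proof}
Let $A$ and $B$ have disjoint vertex sets $V$ and $W$. If $A = XY$ and $B = YX$,
form a network on $V \cup W$ whose edges are the finite entries of $X$, with
length $0$, and those of $Y$, with length $1$. It agrees with $A$ on $V$ and
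with $B$ on $W$, and each of its closed walks meets both sets. Now apply
Lemma~\ref{lemma_restrict} twice.

Given instead a shift equivalence $(R, S, l)$, take the union of the networks
$A$ and $B$, and add the finite entries of $R$ with length $0$ and those of $S$
with length $l$. Since $R B^k S = A^{k+l}$, the result agrees with $A$ on $V$.
Since $B^{kl} = (SR)^k$, the $l$th power of any closed walk in $B$ is dominated
by a closed walk meeting $V$. The same holds with $A$ and $B$ exchanged, so
Lemma~\ref{lemma_restrict} applies again.
\end{proof}

\section{Moves on Networks}\label{sec_moves}

We now extend conjugacy to networks, and establish two moves which preserve
it. The ingredients are adapted from known ones: state splitting
\cite{Williams}, a Boolean row operation of Kim and Roush (see
\cite[Appendix~B]{BKR}), and the use of edges of varying, possibly zero, length
\cite{BW}.

Given a positive network, subdivide each edge into edges of length $1$, sharing
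out its weight in any way, and form the matrix whose entries are the greatest
weights of the resulting edges. Different choices give rescalings of one
another. We call two positive networks conjugate if their matrices are
conjugate.

To \textit{out-split} a vertex $v$, divide its outgoing edges into parts and
replace $v$ by one copy for each part. Each copy receives the outgoing edges in
its part, and every edge which ended at $v$ is replaced by one edge to each
copy. Parts may be empty, and if $v$ has no outgoing edges there may be no
parts at all. \textit{In-splitting} is dual. To \textit{eliminate} a vertex $v$
which has no loop, delete it and add an edge with the label of $ef$ for every
edge $e$ into $v$ and edge $f$ out of $v$. We denote the result by $G/v$.

\begin{lemma}\label{lemma_split}
Splitting a vertex, or eliminating a vertex with no loop, preserves the
conjugacy class of a positive network.
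\end{lemma}
\begin{proof}
Consider an out-splitting when all lengths are $1$. Let $D_{uu'}$ be $0$ if $u'$
is a copy of $u$ and $-\infty$ otherwise, where an unsplit vertex counts as its
own copy. Let $E_{u'v}$ be the greatest weight of an edge to $v$ assigned to
$u'$. The matrices before and after splitting are $DE$ and $ED$. For general
lengths, split $v$ in the subdivided network, and then split the interior
vertices of each edge into $v$, working backwards along it. In-splitting is
dual.

To eliminate $v$, out-split it into one copy for each outgoing edge, and
in-split each copy into one for each incoming edge. The result is a subdivision
of $G/v$.
\end{proof}

Suppose $X$ is a finite family of weighted edges of length $0$ from a set $V$
to a set $W$, and $M$ is a finite family of weighted edges of positive length
from $W$ to $V$. The two-edge walks form positive networks $XM$ on $V$ and $MX$
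on $W$.

\begin{lemma}\label{lemma_slide}
With this notation, $XM \sim MX$.
\end{lemma}
\begin{proof}
Out-split the vertices of $XM$, and in-split those of $MX$, according to which
edge of $X$ is used. Both results have vertex set $X$, and an edge from $x$ to
$x'$ for each walk $x m x'$. Its weight is $w(x) + w(m)$ in the first and
$w(m) + w(x')$ in the second, so they differ by a rescaling.
\end{proof}

\begin{lemma}\label{lemma_dominate}
Adding an edge which is dominated by an existing non-empty walk preserves the
conjugacy class of a positive network.
\end{lemma}
\begin{proof}
After subdivision, let the walk have vertices $v_0, \dots, v_k$ and let the new
edge have interior vertices $y_1, \dots, y_{k-1}$. If $k = 1$ the matrix is
unchanged. Otherwise we may give the steps of the new edge the same weights as
those of the walk, except that the first may be smaller.

Suppose column $y$ of a matrix $A$ is at most column $v$. Let $E$ be the
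identity matrix with an extra entry $0$ in position $(y, v)$. Then
$A = AE \sim EA$, so we may tropically add row $v$ to row $y$. This operation
preserves all inequalities between columns.

Apply it to $(y_i, v_i)$ for $i = 1, \dots, k-1$ in turn. The required
inequality holds for $i = 1$ by the choice of weights. For $i > 1$ the only
finite entry of column $y_i$ is in row $y_{i-1}$, and the previous step has put
an entry at least as large in column $v_i$.

Rows $y_{k-1}$ and $v_{k-1}$ are now equal, so we may merge these vertices by
reversing an in-splitting. As column $y_{k-1}$ is at most column $v_{k-1}$,
this simply deletes $y_{k-1}$. Rows $y_{k-2}$ and $v_{k-2}$ are then equal, and
continuing in this way we delete every $y_i$.
\end{proof}

Two positive networks which have the same vertex set and agree on it are
therefore conjugate, since each is conjugate to their union.

For an arbitrary network $G$, let $G^\sharp$ be the positive network on the same
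vertices whose edges are the walks of $G$ containing exactly one edge of
positive length. There are finitely many of these, since $G$ has no closed walk
of length $0$. If $G$ is positive then $G^\sharp = G$. We define the conjugacy
class of $G$ to be that of $G^\sharp$.

\begin{proposition}\label{prop_moves}
The conjugacy class of a network is preserved by
\begin{itemize}
\item[(i)] adding an edge dominated by an existing non-empty walk; and
\item[(ii)] eliminating a vertex with no loop.
\end{itemize}
\end{proposition}
\begin{proof}
Every walk of positive length in $G$ is a walk in $G^\sharp$. So in (i) every
new edge of $G^\sharp$ is dominated by an existing walk, and
Lemma~\ref{lemma_dominate} applies.

For (ii), let $v$ be the vertex. Obtain $Q$ from $G^\sharp$ by discarding the
walks which start at $v$ with an edge of length $0$. Let $X$ consist of an edge
$u \to u$ with label $(0,0)$ for every vertex $u$, together with the edges of
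length $0$ out of $v$, all regarded as running between two copies of the vertex
set. Up to repeated edges, $XQ = G^\sharp$ and $QX = Q$. Hence
$G^\sharp \sim Q$ by Lemmas~\ref{lemma_slide} and \ref{lemma_dominate}. Dually
$Q \sim Q'$, where $Q'$ is obtained from $Q$ by discarding the walks which end
at $v$ with an edge of length $0$.

A loop of $Q'$ at $v$ would be a loop of $G$, so there is none, and
$Q' \sim Q'/v$ by Lemma~\ref{lemma_split}. Every edge of $Q'/v$ is a walk of
positive length in $G/v$. Conversely, an edge of $(G/v)^\sharp$ is a walk of $G$
containing either one edge of positive length, or two which are consecutive and
meet at $v$. In both cases it is an edge of $Q'/v$. Thus $Q'/v$ and
$(G/v)^\sharp$ agree on their common vertex set, and so are conjugate.
\end{proof}

\section{Removing Loops}\label{sec_loops}

The following lemma is the heart of the classification. It has no analogue over
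the non-negative integers, where the number of closed walks of each length is
invariant. When we add an edge and name it by a walk, we mean that it has the
endpoints and label of that walk.

\begin{lemma}\label{lemma_loop}
Let $c$ be a loop at a vertex $b$ of a positive network $G$. Suppose that some
vertex $a \neq b$ has a loop of length $|c|$ and weight at least $w(c)$, and
that there are edges $f : b \to a$ and $g : a \to b$ such that $fg$ dominates
$c^m$. Obtain $G'$ from $G$ by deleting $c$, and adding edges
$ec, \dots, ec^{m-1}$ for every edge $e \neq c$ which ends at $b$. Then
$G \sim G'$, and the two networks agree on the vertices other than $b$.
\end{lemma}
\begin{proof}
We first move $c$ to a vertex of its own. Form $H$ from $G$ by adding a vertex
$z$, making $c$ a loop at $z$, redirecting to $z$ every other edge which ends
at $b$, and adding an edge $\iota : z \to b$ with label $(0,0)$. Then $b$ has
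no loop in $H$, and $H/b$ is a copy of $G$. So $H \sim G$.

Since $|f| \leq m|c|$, we may write $|f| = k_1 + \dots + k_m$ with integers
$0 \leq k_i \leq |c|$. Put $x_0 = z$ and $x_m = a$, and take new vertices
$x_1, \dots, x_{m-1}$. For $1 \leq i \leq m$ define edges
\begin{align*}
u_i &: x_{i-1} \to x_i \quad \text{with label } (k_i, \ w(f)/m), \\
v_i &: x_i \to x_{i-1} \quad \text{with label } (|c| - k_i, \ w(c) - w(f)/m).
\end{align*}
Then $u_i v_i$ has the label of $c$, and $u_1 \cdots u_m$ has the label of $f$.
The walk $v_m \cdots v_1$ has the length of $g$ and at most its weight. We shall
repeatedly use the following observation.
\begin{itemize}
\item[($*$)] A loop at $x_j$ with the label of $c$ is dominated by
$u_{j+1} v_{j+1}$ if $j < m$, and by the given loop at $a$ if $j = m$.
\end{itemize}

We build this chain starting from $a$. For $1 \leq j \leq m$, let $H_j$ consist
of $H$, the vertices $x_j, \dots, x_{m-1}$, the edges $u_i$ and $v_i$ for
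$i > j$, and two further edges
$$u_1 \cdots u_j : z \to x_j, \qquad v_j \cdots v_1 : x_j \to z.$$
This is a network. Indeed, a closed walk which uses an edge of $H$ has positive
length, and any other closed walk uses two opposite new edges, of total length
at least $|c|$. The two extra edges of $H_m$ are dominated by $\iota f$ and $g$,
so $H_m \sim H$. For $j < m$, eliminating $x_j$ from $H_j$ gives $H_{j+1}$
together with two loops. One is at $z$ and is dominated by $c^j$. The other is
at $x_{j+1}$ and is dominated, by ($*$). Proposition~\ref{prop_moves} therefore
gives $H_j \sim H_{j+1}$, and so $H_1 \sim G$.

We now dismantle the chain starting from $z$. Below, $e$ ranges over the edges of
$G$ other than $c$ which end at $b$. For $1 \leq j \leq m$, let $K_j$ consist of
\begin{itemize}
\item the network $G$ without $c$, and the edges $ec^i$ for $1 \leq i < j$;
\item the vertices $x_j, \dots, x_{m-1}$ and the edges $u_i$, $v_i$ for $i > j$;
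\item for each $e$, an edge from the start of $e$ to $x_j$ labelled as
$e u_1 \cdots u_j$;
\item an edge from $x_j$ to $b$ labelled as $v_j \cdots v_1$.
\end{itemize}
By ($*$) we may delete $c$ from $H_1$. Then $z$ has no loop, and eliminating it
gives $K_1$ together with a loop at $x_1$, which we delete by ($*$). In the same
way, for $j < m$, eliminating $x_j$ from $K_j$ gives $K_{j+1}$ together with a
loop which we delete by ($*$). Finally, $K_m$ consists of $G'$ and some edges
dominated by the walks $ef$ and $g$. Hence $G \sim G'$.

For the last claim, every edge of $G'$ is a walk of $G$. A walk of $G$ which
does not start at $b$ is a product of edges other than $c$ and walks $ec^j$. If
$j \geq m$ then $ec^j$ is dominated by $e f (g c^{j-m})$. So by induction on $j$
every $ec^j$ is dominated by a walk of $G'$.
\end{proof}

Lemma~\ref{lemma_loop} may increase the number of loops at $b$. However, the new
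loops are longer than the one removed, and this is enough for our purposes.

\begin{theorem}[Removal Theorem]\label{thm_removal}
Let $V$ be a set of vertices in a positive network $G$, and call a walk
\textit{outer} if it avoids $V$. Suppose that
\begin{itemize}
\item[(i)] every sufficiently long outer closed walk is dominated by a closed
walk which meets $V$; and
\item[(ii)] for every outer closed walk $c$ there is a vertex $a \in V$ such
that some closed walk at $a$ has length $|c|$ and weight at least $w(c)$, and
some power of $c$ is dominated by a closed walk through $a$.
\end{itemize}
Then $G$ is conjugate to a positive network with vertex set $V$ which agrees
with $G$ on $V$.
\end{theorem}
\begin{proof}
We use induction on the number of vertices outside $V$, there being nothing to
prove if there are none. Let $b$ be such a vertex, and suppose (i) holds for
lengths greater than $l$. For each outer closed walk $c$ at $b$, fix an exponent
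$m(c)$ as in (ii).

Consider the following process on finite lists of outer closed walks at $b$.
Start with the loops at $b$. While the list has a member of length at most $l$,
remove a shortest member $c$, and for every remaining member $e$ add
$ec, \dots, ec^{m(c)-1}$. Each step removes a member of minimum length and adds
only longer ones, so the process stops. Let $c_1, \dots, c_t$ be the walks
removed, and let $F$ be the final list.

By Proposition~\ref{prop_moves}(i) we may add to $G$ an edge copying any
non-empty walk. For each $c_i$, use (ii) to add a loop at some $a \in V$ and
edges $b \to a$ and $a \to b$, as required by Lemma~\ref{lemma_loop} with
$m = m(c_i)$. For each $c \in F$, use (i) to add an edge from $b$ into $V$ and an
edge back, whose product dominates $c$. Every added edge has an endpoint in $V$.

Now apply Lemma~\ref{lemma_loop} to $c_1, \dots, c_t$ in turn. The added edges
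are never deleted, and the loops at $b$ change exactly as the list does. We are
left with the loops in $F$. These are dominated, so we may delete them and then
eliminate $b$.

The resulting positive network $G''$ is conjugate to $G$ and agrees with it on
all vertices except $b$. Moreover, each outer edge of $G''$ has the endpoints
and label of an outer walk of $G$. These two facts show that $G''$ satisfies (i)
and (ii), which completes the induction.
\end{proof}

\section{The Conjugacy Relation}\label{sec_conjugacy}

Let $A$ and $B$ be matrices with disjoint vertex sets $V$ and $W$, and suppose
we are given an isomorphism between their reduced data. By
Lemma~\ref{lemma_base}, after rescaling $B$ we may choose base vertices
$a_i \in V$ and $b_i \in W$ for which the reduced data are \textit{equal}.
(Rescaling preserves both conjugacy and shift equivalence.) For a positive
multiple $N$ of $\Sigma$, let $G_N$ be the union of $A$ and $B$ together with
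edges $a_i \to b_i$ and $b_i \to a_i$, each with label $(N, \lambda_i N)$, for
every $i \in I$.

\begin{lemma}\label{lemma_glue}
If $N$ is large enough then $G_N$ agrees with $A$ on $V$ and with $B$ on $W$.
Its critical classes are then the unions of corresponding critical classes of
$A$ and $B$, with the same rates.
\end{lemma}
\begin{proof}
By symmetry, for the first claim it suffices to dominate each excursion from $V$
into $W$ by a walk in $A$. So let $p$ be a possibly empty walk in $B$ from $b_i$
to $b_j$, of length $k$. We need a walk in $A$ from $a_i$ to $a_j$ with length
$k + 2N$ and weight at least
\begin{equation}\label{eq_target}
w(p) + N(\lambda_i + \lambda_j).
\end{equation}
Let $\mu$ be the largest rate of a component met by $p$. By \eqref{eq_bound} we
have $w_\mu(p) \leq C$.

Suppose first that $\mu = \lambda_i = \lambda_j$. Then
$w_\mu(p) \leq \min(C, d_{ij}(k))$. Since $A$ has the same linking numbers as
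$B$, it has a walk $q$ from $a_i$ to $a_j$ with $|q| \equiv k \pmod{\sigma_{ij}}$
and $w_\mu(q) \geq \min(C, d_{ij}(k))$. We may choose $q$ to depend only on $i$,
$j$ and the residue of $k$. For $N$ beyond a bound independent of $p$, we can pad
$q$ to length $k + 2N$, and this gives the required walk.

Otherwise $2\mu > \lambda_i + \lambda_j$. Choose $b_h$ in a component of rate
$\mu$ met by $p$. Inserting in $p$ a closed walk through $b_h$ of length
divisible by $\Sigma$, we see that $d_{ih}(s)$ and $d_{hj}(k-s)$ exceed $-\infty$
for some $s$. By padding, $A$ has a walk from $a_i$ through $a_h$ to $a_j$ of
length congruent to $k$ modulo $\Sigma$. Fix one for each $i$, $h$, $j$ and
residue which arises. For large $N$ we may insert a critical closed walk at $a_h$
to make its length $k + 2N$. Its weight is then at least $\mu(k + 2N) - C'$, where
$C'$ is independent of $p$ and $N$. This is at least \eqref{eq_target} as soon as
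$N(2\mu - \lambda_i - \lambda_j) \geq C + C'$.

For the second claim, every closed walk of $G_N$ is now dominated by one in $A$
or in $B$, according to where it starts. So the component of $G_N$ containing
$a_i$ and $b_i$ has rate $\lambda_i$, and the critical classes of $G_N$ meet $V$
and $W$ in critical classes of $A$ and $B$. The closed walk
$a_i \to b_i \to a_i$ is critical, so it joins corresponding classes.
\end{proof}

\begin{theorem}[Conjugacy Theorem]\label{thm_main}
Two square matrices over $\trop$ are conjugate if and only if their Jordan data
are isomorphic.
\end{theorem}
\begin{proof}
One direction is Theorem~\ref{thm_invariance}. For the other, form $G = G_N$ as
in Lemma~\ref{lemma_glue}, using an isomorphism of Jordan data. We check the
hypotheses of Theorem~\ref{thm_removal} for the set $V$. The $a_i$ are base
vertices for $G$, so (i) follows from Lemma~\ref{lemma_long}.

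For (ii), let $c$ be a closed walk in $B$ of length $k$ at a vertex $b$. Suppose
$c$ is critical, lying in the class of $b_i$. Then $k \in \Pi_i$, so $A$ has a
critical closed walk of length $k$ at some vertex $a$ in the class of $a_i$, and
this has the same weight as $c$. By Lemma~\ref{lemma_glue} there is a critical
closed walk $q$ in $G$ at $b$ through $a$. Then $q^k$ dominates $c^{|q|}$.

Now suppose $c$ is not critical, and choose $b_i$ in its component, so that
$w(c)/k < \lambda_i$. Since the traces $\tau_i(k)$ of $A$ and $B$ are equal, $A$
has a closed walk of length $k$ and weight at least $w(c)$, at some vertex $a$ in
the component of $a_i$. The vertices $b$, $a$ and $a_i$ lie in one component of
$G$, so there is a closed walk at $b$ through $a$ and $a_i$ with length divisible
by $k$. Insert in it the $(tk)$th power of a critical closed walk at $a_i$. The
length stays divisible by $k$, and the ratio of weight to length tends to
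$\lambda_i$ as $t \to \infty$. So for large $t$ the resulting walk dominates a
power of $c$.

By Theorem~\ref{thm_removal}, $G$ is conjugate to a positive network with vertex
set $V$ which agrees on $V$ with $G$, and hence with $A$. Thus $G \sim A$. By
symmetry $G \sim B$.
\end{proof}

\begin{theorem}[Shift Equivalence Theorem]\label{thm_se}
Two square matrices over $\trop$ are shift equivalent if and only if their
reduced data are isomorphic.
\end{theorem}
\begin{proof}
Again one direction is Theorem~\ref{thm_invariance}. For the other, form
$G = G_N$ as in Lemma~\ref{lemma_glue}. Let $R_k$ and $S_k$ be the matrices of
greatest weights of walks of length $k$ in $G$ from $V$ to $W$, and from $W$ to
$V$, respectively. Clearly $A R_k \leq R_{k+1}$, and Lemma~\ref{lemma_glue} gives
$R_k S_k \leq A^{2k}$. We claim that equality holds in both for large $k$.

By Lemma~\ref{lemma_long}, a long walk starting in $V$ is dominated by a walk
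$q_1 c q_2$, where $c$ is a critical closed walk at some $a_i$ and
$|q_1| + |q_2|$ is bounded. The part $q_1 c$ is dominated by a non-empty walk of
$A$, which gives $R_{k+1} \leq A R_k$. Alternatively, we may replace $c$ by a
critical closed walk of the same length which crosses to $b_i$, stays in $B$, and
returns by its last edge. If the whole walk has length $2k$ with $k$ large, then
its midpoint is a vertex of $W$. This gives $A^{2k} \leq R_k S_k$.

Exchanging $A$ with $B$, and reversing all edges, yields the analogous
equalities. Hence for large $k$ we have $A R_k = R_{k+1} = R_k B$,
$B S_k = S_{k+1} = S_k A$, $R_k S_k = A^{2k}$ and $S_k R_k = B^{2k}$.
\end{proof}

Thus the period sets and the traces of components account exactly for the
difference between the two relations. Traces alone do not, even for matrices with
finite entries. Let
$$A = \begin{pmatrix} 0 & -1 \\ -1 & 0 \end{pmatrix}, \qquad
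B = \begin{pmatrix} 0 & -1 & -1 & -1 \\ -1 & -1 & 0 & 0 \\
-1 & 0 & -1 & 0 \\ -1 & 0 & 0 & -1 \end{pmatrix}.$$
Each has two critical classes, of rate $0$ and cyclicity $1$, with linking
numbers $-1$ between them. So they are shift equivalent, and all their traces are
$0$. But $1$ belongs to both period sets of $A$ and to only one period set of
$B$, so they are not conjugate.

We identify the Boolean semiring with $\{-\infty, 0\} \subseteq \trop$. The
following extends the theorem of Kim and Roush \cite{KR92} from primitive
matrices to all Boolean matrices.

\begin{corollary}\label{cor_boolean}
Two Boolean matrices are strong shift equivalent over the Boolean semiring if
and only if there is a bijection between their components, and a choice of base
vertices, such that
\begin{itemize}
\item[(i)] corresponding components have the same set of lengths of closed walks;
and
\item[(ii)] for all $i$ and $j$, the lengths of walks from the $i$th base vertex
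to the $j$th give the same residues modulo $\sigma_{ij}$ in both matrices.
\end{itemize}
\end{corollary}
\begin{proof}
Sending every real number to $0$ is a semiring retraction from $\trop$ onto the
Boolean semiring, so conjugacy over the two semirings coincides for Boolean
matrices. In such a matrix every closed walk is critical and every linking number
is $0$ or $-\infty$. Now apply Theorem~\ref{thm_main} and the proof of
Lemma~\ref{lemma_base}.
\end{proof}

For the remaining results we use the \textit{cyclicity theorem} (see
\cite{BCOQ}): if a matrix consists of a single component, of rate $0$, then its
sequence of powers is eventually periodic.

\begin{corollary}
Conjugacy and shift equivalence are decidable for matrices with entries in
$\mathbb{Q} \cup \{-\infty\}$.
\end{corollary}
\begin{proof}
The rates can be found by listing cycles. Subtract its rate from each component,
and compute powers until one repeats. This gives the critical classes, and finite
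descriptions of $\Pi$ and $\tau$. The linking numbers are greatest weights of
walks in a finite graph which records length modulo $\sigma_{ij}$, so they too are
computable. To test for isomorphism, try each bijection and each choice of the
$s_i$ modulo $\Sigma$. Then \eqref{eq_gauge} amounts to matching the infinite
values and solving finitely many linear equations in the $x_i$.
\end{proof}

\section{Representatives and Column Spaces}\label{sec_forms}

To complete the classification we must say which data occur. Consider an abstract
datum consisting of a finite set $I$, real numbers $\lambda_i$, non-empty sets
$\Pi_i$ of positive integers with greatest common divisors $\sigma_i$, sequences
$\tau_i$ in $\trop$, and functions $d_{ij} : \mathbb{Z} \to \olt$. Write
$i \approx j$ if neither $d_{ij}$ nor $d_{ji}$ is identically $-\infty$, and put
$$\tau_i^\infty(k) = \lambda_i k + \max_{j \approx i} d_{jj}(k).$$

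\begin{theorem}[Realisation Theorem]\label{thm_realise}
An abstract datum is isomorphic to the Jordan datum of a matrix if and only if
the following hold.
\begin{itemize}
\item[(J1)] The function $d_{ij}$ has period $\sigma_{ij}$, and takes only the
values $\pm\infty$ if $\lambda_i \neq \lambda_j$.
\item[(J2)] If $d_{ih}(r)$ and $d_{hj}(s)$ exceed $-\infty$, then so does
$d_{ij}(r+s)$. Unless $\lambda_h < \lambda_i = \lambda_j$, we have
$d_{ij}(r+s) \geq d_{ih}(r) + d_{hj}(s)$.
\item[(J3)] If $\lambda_i = \lambda_j$ and $d_{ij}(r) = \infty$, then
$d_{ih}(s) = d_{hj}(r-s) = \infty$ for some $s$ and some $h$ with
$\lambda_h > \lambda_i$.
\item[(J4)] We have $d_{ii}(0) = 0$, and $d_{ij}(r) + d_{ji}(s) < 0$ unless
$i = j$ and $\sigma_i$ divides both $r$ and $s$.
\item[(J5)] The set $\Pi_i$ is closed under taking positive multiples, and
contains all large multiples of $\sigma_i$.
\item[(J6)] We have $\tau_i = \tau_j$ if $i \approx j$, and
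$m \tau_i(k) \leq \tau_i(mk)$ for $m \geq 1$. Also $\tau_i(k) \leq \lambda_i k$,
with equality exactly if $k \in \Pi_j$ for some $j \approx i$. Finally
$\tau_i(k) = \tau_i^\infty(k)$ whenever $k$ is large or
$\tau_i^\infty(k) = -\infty$.
\end{itemize}
\end{theorem}
\begin{proof}
The conditions are preserved by isomorphism. Consider the datum of a network.
Condition (J1) holds by definition, and (J2) follows by padding and concatenating
walks. In (J3), some walk meets a component of larger rate; pad it to have length
$r$ modulo $\Sigma$, and insert a detour of length divisible by $\Sigma$ to a base
vertex of that component. In (J4), a sum which is not negative is attained by two
walks whose product is empty or a critical closed walk. Condition (J5) follows
from Lemma~\ref{lemma_pad}. In (J6) only the last assertion needs comment. For
large $k$ it follows from Lemmas~\ref{lemma_pad} and \ref{lemma_long}. Also, a
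closed walk of length $k$ in the component of $b_i$ can be inserted into the
$\Sigma$th power of a closed walk at $b_i$, so $\tau_i(k) > -\infty$ implies
$d_{ii}(k) > -\infty$.

Conversely, assume (J1)--(J6). It suffices to construct a positive network with
the given datum, since subdivision preserves the datum. Let $M > 0$ bound the
absolute values of the finite linking numbers, and let $\varepsilon > 0$ be at
most the distance between any two distinct rates. Choose a multiple $L$ of
$\Sigma$ with $\varepsilon L \geq 4M$, such that the assertions about large
integers in (J5) and (J6) hold from $L$ onwards.

Let $G$ have vertex set $I$. For $0 \leq r \leq \Sigma$ with
$d_{ij}(r) > -\infty$, give it an edge $i \to j$ of length $L + r$ and weight
$$\min(\lambda_i, \lambda_j)(L + r) + d_{ij}(r),$$
where the last term is omitted if it is $\infty$. By (J1), (J2) and (J4), the
components of $G$ are the $\approx$-classes, and each vertex $i$ is a critical
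class with rate $\lambda_i$ and cyclicity $\sigma_i$. By (J1)--(J3), the linking
numbers of $G$ equal the given ones whenever the latter are $\pm\infty$.

Suppose then that $d_{ij}(r)$ is finite, and put
$\lambda = \lambda_i = \lambda_j$. The value $d_{ij}(r)$ is attained by an edge.
Let $p$ be any walk from $i$ to $j$ with $|p| \equiv r \pmod{\sigma_{ij}}$. By
(J2), no such walk visits a vertex of rate above $\lambda$. If a subwalk of $p$
stays at rate $\lambda$, then the given linking number for its endpoints and
length is finite, since otherwise (J3) would let us reroute it through a higher
rate. By (J2) this number bounds $w_\lambda$ of the subwalk. In particular
$w_\lambda(p) \leq d_{ij}(r)$ if all of $p$ stays at rate $\lambda$. Otherwise $p$
has $n \geq 1$ edges incident with vertices of lower rate, each contributing at
most $M - \varepsilon L$, separated by at most $n + 1$ subwalks as above. Hence
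$$w_\lambda(p) \leq (2n+1)M - n \varepsilon L \leq -M \leq d_{ij}(r).$$

So $G$ has the required reduced datum. Its closed walks have length at least $L$,
so its period sets are contained in the given ones and its traces are at most the
given ones. By the first part of the proof they coincide beyond some length
$k_0$. We correct the lengths $k \leq k_0$ by adding vertices, each with one loop
of length $k$ and with edges of length $L$ to and from a single vertex $j$.
\begin{itemize}
\item For each $j$ and $k \in \Pi_j$, add such a vertex with loop weight
$\lambda_j k$ and connecting weights $\lambda_j L$.
\item For each $i$ and $k$ with $-\infty < \tau_i(k) < \lambda_i k$, choose by
(J6) some $j \approx i$ with $d_{jj}(k)$ finite. Add such a vertex with loop
weight $\tau_i(k)$ and connecting weights $\lambda_j L - M$.
\end{itemize}
An excursion from $j$ which uses the new loop $m \geq 0$ times has length
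$2L + mk$, and its value under $w_{\lambda_j}$ is at most $d_{jj}(mk)$. The old
loop at $j$ with the same residue modulo $\Sigma$ attains this value and is no
longer. So the reduced datum is unchanged, with the vertices of the first kind
joining the class of $j$. Every new closed walk is either a power of a new loop,
or has length at least $L$ and meets $I$. By (J5) and (J6), the period sets and
traces are now exactly as prescribed.
\end{proof}

We turn to matrices with finite entries. First we check that the entry $-\infty$,
which our constructions use freely, can be avoided. The corresponding question for
Green's relations is treated in \cite{HK}.

\begin{proposition}\label{prop_inherit}
If two matrices over $\ft$ are conjugate, then they are connected by a chain of
steps $XY \sim YX$ in which all entries are finite.
\end{proposition}
\begin{proof}
Take a chain over $\trop$. By Theorem~\ref{thm_invariance}, each square matrix in
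it has just one component, and this contains a loop. In each step, restrict $X$
and $Y$ to the unique component of the bipartite network used in the proof of
that theorem. This replaces $XY$ and $YX$ by their components. We may therefore
assume that for some $k$ the $k$th powers of all square matrices in the chain are
finite, and that every row of every factor has a finite entry.

For $\alpha \in \mathbb{R}$ put
$\varphi(A) = A \oplus (\alpha \otimes A^{k+1}) \oplus (2\alpha \otimes A^{2k+1})$.
The matrices
$$X' = X \oplus (\alpha \otimes X(YX)^k), \qquad Y' = Y \oplus (\alpha \otimes Y(XY)^k)$$
are finite, and satisfy $X'Y' = \varphi(XY)$ and $Y'X' = \varphi(YX)$. If $\alpha$
is sufficiently negative then $\varphi$ fixes both ends of the chain.
\end{proof}

A matrix $A$ over $\ft$ has a single component, so a single trace sequence
$\tau(k) = \max_v (A^k)_{vv}$. Its \textit{core} (see \cite{BSST}) is the
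intersection of the $\trop$-linear column spaces of its powers. A non-zero element
$v$ of the core is \textit{extremal} if $v = x \oplus y$, with $x$ and $y$ in the
core, implies $v \in \{x, y\}$. It is known that $A$ permutes the extremal rays,
with one orbit for each critical class. We recover this correspondence below, and
use it to attach a period set to each orbit.

\begin{theorem}[Conjugacy over $\ft$]\label{thm_geometry}
Square matrices $A$ and $B$ over $\ft$ are conjugate if and only if
\begin{itemize}
\item[(i)] they have the same trace sequence; and
\item[(ii)] there is a semimodule isomorphism between their cores which
intertwines the actions of $A$ and $B$, and preserves the period sets of the
orbits of extremal rays.
\end{itemize}
\end{theorem}
\begin{proof}
Either side implies that the rates are equal, so we may assume that both are $0$.
By the cyclicity theorem, $E = A^L$ is idempotent for some positive multiple $L$
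of $\Sigma$. The core is the column space of $E$, and $A$ acts on it as an
automorphism of order dividing $L$. Let $v_{i,0}$ be column $b_i$ of $E$, and put
$v_{i,r} = A^r v_{i,0}$ for $r \in \mathbb{Z}$.

These vectors generate the core. Indeed, an entry $E_{xy}$ is the weight of a walk
of length $mL$, for $m$ as large as we please. By Lemma~\ref{lemma_long} we may
take this walk to be $q_1 c q_2$, where $c$ is a closed walk at some $b_i$ and
$|c| \geq L$. Then $w(q_2) \otimes v_{i, |q_1 c|}$ is at most column $y$ of $E$,
with equality in position $x$.

We use the bracket $\br{v}{x} = \max \{ \alpha \mid \alpha \otimes v \leq x \}$ of
\cite{HK}, which is preserved by isomorphisms. The $b_i$ entry of $v_{i,0}$ is $0$,
and for $x$ in the core we have $x = Ex \geq x_{b_i} \otimes v_{i,0}$. Hence
$\br{v_{i,s}}{x} = (A^{-s} x)_{b_i}$, which is linear in $x$. By padding, it
follows that
\begin{equation}\label{eq_bracket}
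\br{v_{i,s}}{v_{j,r}} = d_{ij}(r - s).
\end{equation}
Since the $v_{i,s}$ generate, we have
$x = \bigoplus_{i,s} \br{v_{i,s}}{x} \otimes v_{i,s}$. So
$x \mapsto (\br{v_{i,s}}{x})_{i,s}$ is a linear embedding of the core. By
\eqref{eq_bracket}, its image and the induced action of $A$ are determined by $d$.

Each $v = v_{i,s}$ is extremal: if $v = x \oplus y$ then by linearity we may assume
$\br{v}{x} = 0$, whence $v = x$. Conversely, every extremal element is a multiple
of a generator. By \eqref{eq_bracket} and (J4), generators with different indices
$i$ are not proportional. This is the promised correspondence between orbits and
critical classes.

If the Jordan data are isomorphic, we may make them equal by
Lemma~\ref{lemma_base}, and the embedding above then gives (ii). Conversely, an
isomorphism as in (ii) sends each $v_{i,0}$ to a multiple of some generator
$v'_{i', s_i}$ for $B$, and \eqref{eq_bracket} gives a relation of the form
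\eqref{eq_gauge}. Together with (i), this is an isomorphism of Jordan data. The
result now follows from Theorem~\ref{thm_main}.
\end{proof}

The following is a tropical criterion for diagonalisability.

\begin{corollary}
A matrix over $\ft$ is conjugate to a scalar multiple of an idempotent if and only
if each of its critical classes contains a critical loop.
\end{corollary}
\begin{proof}
In an idempotent every rate is $0$ and every critical vertex has a critical loop,
so the condition is necessary by Theorem~\ref{thm_invariance}. Conversely, suppose
it holds, and assume the rate is $0$. Then all traces are $0$ and every period set
contains every positive integer. In particular every $\sigma_i$ is $1$, so by
\eqref{eq_bracket} the matrix acts trivially on its core. The same statements hold
for its idempotent power $E$, which has the same core. Now apply
Theorem~\ref{thm_geometry}.
\end{proof}

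\section{Remarks}\label{sec_remarks}

For idempotents over $\ft$, Theorem~\ref{thm_geometry} reduces to isomorphism of
column spaces. This is the criterion of \cite{HK} for the $\GreenD$ relation, as
it should be. For a general matrix, the theorem identifies the additional
information which conjugacy retains: an automorphism of the eventual column space,
the period sets, and the traces.

Adjoining zero rows and columns does not change the conjugacy class of a matrix.
So two matrices are conjugate exactly if, for some $n$, they become connected by
steps $XY \sim YX$ within the semigroup $\trop^{n \times n}$ after being enlarged
in this way. We have not classified matrices under such steps for a
\textit{fixed} $n$. The value of $n$ supplied by our proof depends on the entries
of the two matrices, and we do not know whether it can be bounded in terms of
their sizes alone.

Finally, Sections~\ref{sec_moves} and \ref{sec_loops} make no use of the
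archimedean property of the real numbers. That property enters when we compare
long walks, in Lemma~\ref{lemma_long} and Section~\ref{sec_conjugacy}. It would be
interesting to know what invariants the Removal Theorem leads to over other
idempotent semifields.

\end{document}
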